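\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\R{\mathbb R}
\def\LL{\mathbb L}
\def\eps{\varepsilon}
\def\cN{\mathcal N}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\def\cV{\mathcal V}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{\bf Analyticity of the Optimal Stopping Surface in Quickest Detection of Multiple Brownian Drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\par\leftskip=2cm\rightskip=2cm\footnotesize
Suppose that a Brownian particle in $n$ dimensions acquires one of $N$ possible drift vectors at an unobservable exponential time, which is to be detected as quickly as possible. When the drift appears in an unknown set of coordinates, Ernst, Mei and Peskir showed that the optimal alarm is raised when an $N$-dimensional hypoelliptic diffusion reaches a continuous convex surface, the unique solution to a nonlinear Fredholm equation. We prove that this surface is \emph{real analytic} in the open orthant, is $C^\infty$ up to the faces of the orthant, and has strictly positive curvature everywhere. The same holds for arbitrary distinct drift vectors in an open half-space. The half-space condition cannot be dropped, since for a two-sided drift the surface can fail to be $C^{2,\alpha}$ for every $\alpha>0$. When $N>n$ the infinitesimal generator is not analytic hypoelliptic, and analyticity comes instead from a global contraction property of the posterior dynamics in the complex domain.
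\par}

\section{Introduction}

Suppose that we watch a Brownian particle in $n$ dimensions which starts drifting at an unobservable time $\theta$. The drift is one of $N$ known vectors, but we are not told which. We wish to raise an alarm so as to minimise the probability of a false alarm plus a multiple of the expected delay. For exponentially distributed $\theta$ the case $N=1$ was solved by Shiryaev \cite{Sh}. Ernst and Peskir \cite{EP} solved the case where one unknown coordinate gets a drift, and Ernst, Mei and Peskir \cite{EMP} the case of several unknown coordinates. The main result of the latter paper (Theorem 10 and Corollary 13 there) says that one should stop when the posterior ratio process $\varPhi$ reaches the graph of a continuous, decreasing and convex function $b$, and that $b$ is the unique solution to a nonlinear Fredholm equation in a natural class. That description allows the surface to have corners and flat pieces.

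The aim of this paper is to determine the regularity and shape of the surface. We show that in all the cases treated in \cite{EMP} the function $b$ is real analytic and has a positive definite Hessian matrix. The proof applies to any distinct drift vectors in an open half-space (Theorem 6 and Corollary 9). For unrestricted drift vectors the statement is false (Proposition 10).

Hypoellipticity of the generator of $\varPhi$ was found in \cite{EMP}. It was studied for general drift vectors by Bayraktar and Wang \cite{BW}, whose standing assumption on the drifts amounts to our half-space condition. It gives smoothness of the value function inside the continuation set. For \emph{elliptic} obstacle problems with analytic data the free boundary is analytic near its regular points by the work of Caffarelli \cite{Ca} and Kinderlehrer and Nirenberg \cite{KN}. Analyticity in time for the one-dimensional Stefan problem is due to Friedman \cite{Fr}. Much less is known for operators of Kolmogorov type. Following Bowman \cite{Bo}, Nystr\"om \cite{Ny} proved intrinsic $C^{1,\alpha}$ regularity near regular points. Jeon, Kim and Oh \cite{JKO} proved Euclidean $C^{1,\alpha}$ regularity for one diffusive variable under a cone condition, and they leave $C^\infty$ regularity open in their setting. We know of no earlier proof of analyticity of an optimal stopping surface for a diffusion of this type.

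When $N>n$ even the linear equation in the continuation set has smooth local solutions that are not analytic (Remark 7), so we argue globally. The noise of $\varPhi$ multiplies each coordinate by a positive number and the drift adds a positive number. On complex coordinates the first operation preserves the argument and the second reduces it. This allows us to solve the Dirichlet problem holomorphically for complex trial surfaces (Sections 4 and 5). A Newton iteration for the smooth-fit condition then gives smoothness (Section 6), and afterwards converges in a fixed complex domain (Section 7).

Several ingredients are borrowed. The use of the boundary Harnack principle in Section 3 goes back to \cite{AC}, and it is also combined with harmonic replacement in \cite{Ny}. The Newton map is a form of the trial free-boundary method \cite{Ga}, and we combine it with smoothing as in \cite{Mo}. The compactness produced by holomorphic contractions is familiar from \cite{Ru}. The curvature argument is in the spirit of the constant rank theorem \cite{CF}.

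\section{Formulation of the problem}

This section sets up the model and recalls the facts from \cite{EMP} that we need.

\medskip
1.\ Let $\mu_1,\ldots,\mu_N\in\R^n$ be distinct and non-zero, with $N\ge2$. The observed process is $X_t=\mu\,(t-\theta)^++B_t$, where $B$ is a standard Brownian motion in $\R^n$ and $\mu$ equals $\mu_i$ with probability $p_i>0$. The time $\theta$ is zero with probability $\pi\in[0,1)$ and otherwise exponential with parameter $\lambda>0$. The elements $B,\mu,\theta$ are independent. For $c>0$ the problem is to attain
\begin{equation}\label{risk}
R(\pi)=\inf_\tau\big[\PP_\pi(\tau<\theta)+c\,\EE_\pi(\tau-\theta)^+\big]
\end{equation}
over the stopping times of $X$. Let $X$ be a standard Brownian motion under $\PP$, put $\nu_i=\lambda-|\mu_i|^2/2$, and for $\varphi\in[0,\infty)^N$ define
\begin{align}
&A^i_t=e^{\mu_i\cdot X_t+\nu_it},\qquad \varPhi^i_t=A^i_t\Big(\varphi_i+\lambda\int_0^t\frac{ds}{A^i_s}\Big),\label{flow}\\
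&V(\varphi)=\inf_\tau\EE\int_0^\tau e^{-\lambda t}L(\varPhi_t)\,dt,\qquad L(\varphi)=\sum_{i=1}^Np_i\varphi_i-\frac\lambda c.\label{value}
\end{align}
If all $\varphi_i$ equal $\pi/(1-\pi)$, Girsanov's theorem gives $\PP_\pi(\tau<\theta)=(1-\pi)\EE e^{-\lambda\tau}$ and $\PP_\pi(\theta\le t<\tau)=(1-\pi)e^{-\lambda t}\EE[\sum_ip_i\varPhi_t^i;\,t<\tau]$. Hence $R(\pi)=(1-\pi)(1+cV(\varphi))$, as in \cite[Proposition 1]{EMP}.

\medskip
2.\ The following facts are proved in \cite[Section 6]{EMP} by arguments that apply unchanged to \eqref{flow}. The function $V$ is continuous, concave and increasing in each variable, with $-1/c\le V\le0$. The continuation set $C=\{V<0\}$ is bounded and contains $\{L<0\}$. The stopping set $D=\{V=0\}$ is convex and its first entry time $\tau_D$ is optimal. We write $\partial C$ for the boundary of $C$ relative to $[0,\infty)^N$.

With $\partial_i=\partial/\partial\varphi_i$, the generator of $\varPhi$ is
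\begin{equation}
\LL=Z_0+\frac12\sum_{j=1}^nZ_j^2,\qquad Z_0=\sum_i(\lambda+\nu_i\varphi_i)\partial_i,\qquad Z_j=\sum_i\mu_{ij}\varphi_i\partial_i .
\end{equation}
The process $e^{-\lambda t}V(\varPhi_t)+\int_0^te^{-\lambda s}L(\varPhi_s)ds$ is a submartingale, and a martingale up to $\tau_D$ (see \cite{PS}). Consequently (cf.\ \cite{Pe})
\begin{equation}\label{vi}
(\LL-\lambda)V\ge-L\quad\text{with equality in }C
\end{equation}
in the sense of distributions on $(0,\infty)^N$. Choose a linear combination $Z=\sum_im_i\varphi_i\partial_i$ of $Z_1,\ldots,Z_n$ whose coefficients $m_i$ are distinct and non-zero. Then
\begin{equation}\label{bracket}
(\operatorname{ad}Z)^pZ_0=\lambda\sum_i(-m_i)^p\partial_i\qquad(p\ge1).
\end{equation}
By Vandermonde's determinant every $\partial_i$ is a constant linear combination of these brackets (cf.\ \cite{EMP,BW}). So $V$ is $C^\infty$ in $C\cap(0,\infty)^N$ by H\"ormander's theorem \cite{Ho}.

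\medskip
3.\ In Sections 3--8 we assume that
\begin{equation}\label{half}
\mu_1,\ldots,\mu_N\text{ lie in an open half-space }\{x\mid x\cdot e>0\}.
\end{equation}
In \cite{EMP} each $\mu_i$ is a fixed non-zero multiple of the indicator vector of a set of coordinates, so \eqref{half} holds with $e=\pm(1,\ldots,1)$. As in Section 9 there, we discard alternatives of zero prior probability.

After a rotation we have $k_i:=\mu_{i1}>0$ for all $i$. Write $K=Z_1$ and let $t\circ\varphi=(e^{k_it}\varphi_i)_i$ be its flow. Let $S=\{\psi\in(0,\infty)^N\mid\sum_i\psi_i=1\}$. The map $(t,\psi)\mapsto t\circ\psi$ is an analytic change of variables from $\R\times\bar S$ onto $[0,\infty)^N\setminus\{0\}$. For a function $h$ on $\bar S$ put
\begin{equation}
\rho_h(t\circ\psi)=t-h(\psi),\qquad C_h=\{\rho_h<0\}\cup\{0\}.
\end{equation}
Since $V$ is increasing, $C=C_{h_*}$ for a bounded function $h_*$. We write $\rho_*=\rho_{h_*}$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to positive constant factors.

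\section{Initial regularity}

We first show that $\partial C$ has a H\"older continuous normal. This is the input for the Newton iteration.

\medskip
\textbf{Proposition 1.} \emph{The gradient of $V$ is Lipschitz continuous on $[0,\infty)^N$, and $h_*\in C^{1,\alpha}(\bar S)$ for some $\alpha>0$. On the compact set $\partial C$ we have $L>0$ and $\partial_i\rho_*>0$ for all $i$.}

\medskip
\textbf{Proof.} 1.\ Let $X$ have drift $\mu_i$ under $\PP_i$. The density process of $\PP_i$ with respect to $\PP$ is $e^{-\lambda t}A_t^i$. Put $u_i(\varphi)=\EE_i\tau_D$. Since $C$ is bounded and $\varPhi^i_t-\lambda t$ is a submartingale under $\PP$ and $\PP_i$, both $\EE\tau_D$ and $u_i$ are bounded. Using at $\varphi'$ the stopping time that is optimal at $\varphi$, we get
\begin{equation}\label{super}
V(\varphi')\le V(\varphi)+\sum_ip_iu_i(\varphi)(\varphi_i'-\varphi_i).
\end{equation}
Thus $V$ is Lipschitz. By concavity each $Z_j^2V$ is bounded above, and by \eqref{vi} their sum is bounded below. Therefore
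\begin{equation}\label{Z2}
\nabla V\in L^\infty\quad\text{and}\quad Z_j^2V\in L^\infty\quad(1\le j\le n).
\end{equation}
We have not yet used \eqref{half}.

\smallskip
2.\ Let $\sigma=\inf\{t\mid t+|X_t|^2=1\}$ and $u=\EE(\tau_D\wedge\sigma)$. Optional sampling of $|X_t|^2-nt$ gives $\PP(\tau_D>\sigma)\le(n+1)u$. Up to time $\sigma$ the density of $\PP_i$ is bounded above and below, so the strong Markov property gives $u_i\asymp u$ for every $i$. By \eqref{super} there is then a constant $M$ such that $V(\varphi')\le V(\varphi)$ whenever $\sum_i(\varphi_i-\varphi_i')^+\ge M\sum_i(\varphi_i-\varphi'_i)^-$. For nearby points $\varphi,\varphi'$ close to $\partial C$ this gives $V(\varphi')\le V(t\circ\varphi)$ for some $t\lesssim|\varphi-\varphi'|$. Hence $h_*$ is Lipschitz.

By \eqref{Z2} the function $t\mapsto V(t\circ\varphi)$ has a Lipschitz derivative. By \eqref{super} this derivative is $KV=\sum_ik_ip_i\varphi_iu_i$, which vanishes on $D$. It follows that $u_i\lesssim\operatorname{dist}(\cdot,D)$. Conversely, for $\varphi\in C$ convexity provides an affine function $\ell$ with $|\nabla\ell|=1$, $\ell\le0$ on $D$ and $\ell(\varphi)=\operatorname{dist}(\varphi,D)$. Dynkin's formula under $\PP_i$ gives $\ell(\varphi)\lesssim u_i(\varphi)$. Thus
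\begin{equation}\label{linear}
u_i\asymp\operatorname{dist}(\cdot,D).
\end{equation}
Let $\varphi\le\varphi'$ coordinatewise and let $\tau'$ be the entry time into $D$ from $\varphi'$. By monotonicity of the flow, the strong Markov property and \eqref{linear},
\[
0\le u_i(\varphi)-u_i(\varphi')=\EE_iu_i(\varPhi^\varphi_{\tau'})\lesssim\sum_j(\varphi_j'-\varphi_j)\,\EE_iA^j_{\tau'}.
\]
On $\{\tau'>1\}$ the point $\varPhi^{\varphi'}_{\tau'}$ lies in the bounded set $\bar C$. So \eqref{flow} gives $A^j_{\tau'}\lesssim\sup_{s\le1}A^j_s$ on this event, and trivially off it. Hence $u_i$ is Lipschitz, and $\partial_iV=p_iu_i$ by \eqref{super}.

\smallskip
3.\ Fix $\varphi\in\partial C\cap(0,\infty)^N$ and put $\varphi(x)=(e^{\mu_i\cdot x}\varphi_i)_i$ for $x\in\R^n$ with $|x|<1$. Here $Z_j$ acts as $\partial/\partial x_j$, and $\Omega=\{x\mid\varphi(x)\in C\}$ lies below a Lipschitz graph through $0$ in the direction $e_1$. The estimates below are uniform in $\varphi$, so they extend to the faces.

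The function $v(x)=-V(\varphi(x))$ satisfies $v(0)=0$ and $\frac12\Delta v\le L(\varphi)+O(|x|)$ by \eqref{vi}. Its mean over the sphere $|x|=s$ is therefore at most $(L(\varphi)+O(s))s^2/n$. By \eqref{linear} we have $v\gtrsim s^2$ on a fixed fraction of that sphere. Hence $L(\varphi)\gtrsim1$.

\smallskip
4.\ Differentiating \eqref{vi} gives $(\LL+\sum_j\mu_{ij}Z_j)u_i=-1$ in $C$. So $U_i(x)=u_i(\varphi(x))$ has a bounded Laplacian in $\Omega$, and differs by $O(s^2)$ from its harmonic replacement in $\Omega\cap\{|x|<s\}$. We may assume $n\ge2$ by adding an uninformative coordinate. We use the boundary Harnack principle for Lipschitz domains \cite{JK} in the following form. If two positive harmonic functions in $\Omega\cap\{|x|<s\}$ vanish on the graph, then the logarithm of their quotient oscillates by $O((t/s)^{\alpha_0})$ on $\Omega\cap\{|x|\le t\}$ for small $t/s$, where $\alpha_0\in(0,1)$.

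Take $s=t^{2/3}$. On the segment from $-te_1$ to $-te_1/2$ we have $U_i\asymp t$, so the replacement makes a relative error $O(t^{1/3})$. Thus $U_i/U_1$ oscillates there by $O(t^{\alpha_0/3})$. Summing dyadically, $u_i/u_1$ oscillates by $O(t^{\alpha_0/3})$ on $\{(-r)\circ\varphi\mid0<r\le t\}$. Also $|\nabla(u_i/u_1)|\lesssim1/|\rho_*|$ near $\partial C$. To compare two points at distance $\eta$, move both inwards along the flow of $K$ for time $\sqrt\eta$. These two bounds then show that $u_i/u_1$ is uniformly H\"older continuous in $C$ near $\partial C$.

The level sets $\{V=-\eta\}$ have normals $(p_iu_i/u_1)_i$ with comparable positive entries. They are therefore the graphs of functions bounded in $C^{1,\alpha}(\bar S)$, which converge to $h_*$ as $\eta\downarrow0$. This gives the remaining claims. \qed

\section{Complex trial surfaces}

In this section we extend the state space to a complex domain that the dynamics maps into itself.

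\medskip
1.\ We use logarithmic coordinates $z$ given by $\varphi_i=e^{k_iz_i}$, and put $\omega=\max_i\im z_i-\min_i\im z_i$. A point is called \emph{balanced} if $\min_i\im z_i\le0\le\max_i\im z_i$. For small $\eps>0$, and with principal logarithms, let
\begin{equation}
S_\eps=\Big\{\psi\in\mathbb C^N\ \Big|\ \sum_i\psi_i=1,\ \re\psi_i>0\text{ for all }i,\ \omega(\psi)<\eps\Big\}.
\end{equation}
Its points are balanced, so $|\im\psi|\lesssim\eps$. Adding a positive number to $\psi_i$ moves its argument towards zero. Hence $S_\eps$ contains every segment from one of its points to a point of $S$. For $\psi^s=(1-s)\psi+s(1/N,\ldots,1/N)$ the tangent of each argument is multiplied by at most $1-s/N$, so
\begin{equation}\label{inward}
|\psi^s_i|\ge s/N,\qquad\omega(\psi^s)\le\big(1-\tfrac s{2N}\big)\,\omega(\psi)\qquad(0\le s\le1).
\end{equation}

We write $f=O_\delta(e)$ if $|\partial^\alpha f|\le c_\alpha e\,\delta^{-|\alpha|}$ for every multi-index $\alpha$. \emph{From now on the constants in a conclusion depend only on the model, on the constants in the hypotheses, and on the orders and exponents involved. They never depend on $\eps$ or $\delta$.} On $S$, and for holomorphic functions on $S_\eps$, we have the interpolation rule
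\begin{equation}\label{interp}
|f|\lesssim\delta^\beta\ \text{ and }\ f=O_\delta(\delta^{-q})\quad\Longrightarrow\quad f=O_\delta(\delta^{\beta-\kappa})\ \text{ for every }\kappa>0.
\end{equation}
To see this, apply the Landau--Kolmogorov inequality $\|f^{(j)}\|_\infty\lesssim\|f\|_\infty^{1-j/J}\|f\|_{C^J}^{j/J}$ with large $J$ to $s\mapsto f(\psi+s(\psi'-\psi))$ on $[0,1]$. It bounds the polynomial $\psi'\mapsto\nabla^jf(\psi)[\psi'-\psi]^j$ on $S$, and hence its leading coefficients.

Let $0<\delta\le\eps\le\eps_0$, where $\eps_0$ is a sufficiently small constant of the model. We call $h$ \emph{admissible} on $S_\eps$ at scale $\delta$ if it is holomorphic on $S_\eps$, real on $S$, and
\begin{equation}\label{adm}
\nabla h=O_\delta(1),\qquad|h(\psi)-h_*(\re\psi)|+|\nabla h(\psi)-\nabla h_*(\re\psi)|\le\eps_0.
\end{equation}
These conditions are convex in $h$. We fix such an $h$ until the end of Section 5 and write $\rho=\rho_h$.

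\medskip
2.\ Let $\mathbf1=(1,\ldots,1)$ and let $T$ be the tube $\{\omega(z)<\eps\}$ modulo $\mathbb C\mathbf1$, with coordinates $y=(z_i-z_N)_{i<N}$. For $\omega(z)<\eps$ and $R>0$ there is exactly one $t$ such that $z-t\mathbf1$ is balanced and
\begin{equation}\label{slice}
\sum_ie^{k_i(z_i-t)}=R.
\end{equation}
Indeed, on the strip $\min\im z_i\le\im t\le\max\im z_i$ the logarithm of the sum has a derivative with real part at most $-\frac12\min k_i$. So it is injective, and its real part equals $\log R$ at exactly one point of each horizontal line. Its imaginary part is non-negative on the lower edge and non-positive on the upper edge, so it vanishes at one of these points. The solution is holomorphic in $z$ by the implicit function theorem.

Taking $R=1$ identifies $T$ with $S_\eps$ and makes $\rho$ a holomorphic function on $\{\omega(z)<\eps\}$. Let $H^0(r,z)$ be the solution to \eqref{slice} for $R=R_0e^{-r}$. Take a smooth decreasing function $\zeta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
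\begin{equation}
H(r,z)=\zeta(r)\big(r+\rho(z)\big)+\big(1-\zeta(r)\big)H^0(r,z).
\end{equation}
We fix $R_0$ so small that $\re(H^0-r-\rho)\ge0$ for $1\le r\le2$.

We have $H(r,z+t\mathbf1)=H(r,z)+t$, so the derivatives $\partial_{z_i}H$ sum to one. Evaluate $\partial_{z_i}\rho=k_i\varphi_i\partial_i\rho$ at $h(\psi)\circ\psi$. By Proposition 1 and \eqref{adm} it has argument $O(\eps_0)$ and modulus comparable to $|\psi_i|$. Moreover $\partial_{z_i}H^0=k_i\varphi_i/\sum_jk_j\varphi_j$ and $H^0_r=\sum_j\varphi_j/\sum_jk_j\varphi_j$, evaluated at $z-H^0\mathbf1$. It follows that
\begin{equation}\label{Hprop}
\arg\partial_{z_i}H=O(\eps_0),\qquad\re H_r\asymp1,\qquad\im H_r=O(\eps_0).
\end{equation}
Since $H$ is real for real $z$, integration from $\re z$ to $z$ shows that $\im H$ is a convex combination of the numbers $\im z_i$. Consequently
\begin{equation}\label{param}
\varphi_i(r,y)=e^{k_i(z_i-H(r,z))},\qquad(r,y)\in\cM:=[0,\infty)\times T,
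\end{equation}
defines a bounded family of \emph{balanced} points. The real points of $\cM$ parametrise $\bar C_h\cap(0,\infty)^N$. For $r\le1$ we simply have $\varphi=(h(\psi)-r)\circ\psi$ and $K=-\partial_r$. A function on $\cM$ will be called holomorphic if it is holomorphic in $y$.

\medskip
3.\ In these coordinates $Z_j=\tilde Z_j-(Z_jH/H_r)\partial_r$ for $0\le j\le n$, where $\tilde Z_j$ is the projection of $Z_j$ to $T$, with coefficients evaluated at \eqref{param}. We regard $\tilde Z_j$ as a real vector field on $T\subset\R^{2N-2}$, which does not change its action on holomorphic functions. For $j\ge1$ it is a constant field in a direction of $\re y$, and $\tilde Z_1=0$, $Z_1H=1$. Hence
\begin{equation}\label{ell}
(Z_1,\ldots,Z_n)=\mathsf A\nabla_0,\qquad\nabla_0=(\partial_r,\tilde Z_2,\ldots,\tilde Z_n).
\end{equation}
The matrix $\mathsf A$ and its inverse are bounded, and $\im\mathsf A=O(\eps_0)$. Only the column multiplying $\partial_r$ is non-constant, and its $r$-derivatives are bounded.

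For $r\le2$ the function $Z_0H=\sum_ik_i^{-1}(\lambda/\varphi_i+\nu_i)\partial_{z_i}H$ is bounded, because there $|\partial_{z_i}H|\asymp|\varphi_i|$. For $r\ge2$ we have $\sum_i\varphi_i=R_0e^{-r}$, so $Z_0r=-N\lambda e^r/R_0+O(1)$. Thus
\begin{equation}\label{drift}
Z_0=F+a_0\partial_r,\qquad F=\tilde Z_0-(N\lambda/R_0)(e^r-1)\partial_r,
\end{equation}
with $a_0$ bounded and holomorphic. The next lemma expresses that the real vector field $F$ points into $\cM$. Put
\[
d=(1-\omega/\eps)\prod_i|\varphi_i|,\qquad\Pi=(1-\omega/\eps)^{-1}+\sum_i|\varphi_i|^{-1}.
\]
The sets $\{\Pi\le M\}$ are compact in $\cM$, and $\Pi\ge d^{-1/(N+1)}$.

\medskip
\textbf{Lemma 2.} \emph{There is $\gamma>0$ such that, almost everywhere on $\cM$,}
\begin{equation}
|\nabla_0\log d|\lesssim1,\qquad|\operatorname{div}F|\lesssim\Pi,\qquad F\log d\ge\gamma\Pi-\gamma^{-1}.
\end{equation}

\textbf{Proof.} The first derivatives of $\log\varphi_i$ are bounded, $\nabla_0\omega=0$, and $e^r\lesssim\Pi$. This gives the first two bounds. By \eqref{drift} we have $F\varphi_i=\lambda+O(|\varphi_i|)$, so $F\log|\varphi_i|\ge\lambda/(2|\varphi_i|)-O(1)$. Let $v_i$ and $v_j$ be the largest and the smallest of the numbers $v_l=\arg\varphi_l/k_l$. As $\varphi$ is balanced, $v_j\le0\le v_i$. As $\varphi$ is bounded, we obtain
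\[
-F(v_i-v_j)=\frac{\lambda\sin(k_iv_i)}{k_i|\varphi_i|}-\frac{\lambda\sin(k_jv_j)}{k_j|\varphi_j|}\gtrsim v_i-v_j=\omega.
\]
So $F\log(1-\omega/\eps)\gtrsim(1-\omega/\eps)^{-1}-1$, and the third bound follows. \qed

\section{Dirichlet problem}

We now show that the cost of stopping at an admissible surface is holomorphic on $\cM$, with bounds that lose only a fixed power of $\delta$. Let $\tau_h$ be the first exit time from $C_h$. Functions of $\psi$ are regarded as functions of $\varphi$ that are constant along the flow of $K$.

\medskip
\textbf{Proposition 3.} \emph{There is an integer $q_0\ge0$, depending only on the model, with the following property. Let $g=O_\delta(1)$ be holomorphic on $S_\eps$ and let $\iota\in\{0,1\}$. Then
\begin{equation}\label{dir}
U(\varphi)=\EE\Big[\iota\int_0^{\tau_h}e^{-\lambda t}L(\varPhi_t)\,dt+e^{-\lambda\tau_h}g(\varPhi_{\tau_h})\Big]
\end{equation}
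extends to a smooth holomorphic function on $\cM$, and $U=O_\delta(\delta^{-q_0})$ as a function of $(r,\psi)\in[0,\frac12]\times S_\eps$.}

\medskip
\textbf{Proof.} Put $\chi(r)=\zeta(2r)$. We construct $W=U-\chi g$ as a solution to
\begin{equation}\label{W}
(\LL-\lambda)W=f:=-\iota L-(\LL-\lambda)(\chi g),\qquad W|_{r=0}=0.
\end{equation}

1.\ \emph{Solutions of polynomial growth.} Let $\cP$ be the class of holomorphic $W$ with $\int_\cM|W|^2d^m<\infty$ for some $m$. Cauchy's estimates on polydiscs of radius comparable to $\eps-\omega$ show that $\cP$ is closed under $y$-derivatives. The coefficients of $\LL$ and their derivatives grow at most like powers of $1/d$. The coefficient $\sum_{j\ge1}(Z_jH)^2/(2H_r^2)$ of $\partial_r^2$ is bounded away from zero. So $W,\partial_rW,\LL W\in\cP$ implies $\partial_r^2W\in\cP$. Differentiating repeatedly, we see that any solution to \eqref{W} with $W,\partial_rW\in\cP$ has all its derivatives in $\cP$. It is then smooth, and grows at most like a power of $1/d$.

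Let $\sigma_\eta$ be the first time that a coordinate of $\varPhi$ falls to $\eta$. Since $\LL\varphi_i^{-m}$ is bounded above for every $m$, we have $\EE e^{-\lambda\sigma_\eta}=O(\eta^m)$ for every $m$ and every starting point in $(0,\infty)^N$. It\^o's formula up to $\tau_h\wedge\sigma_\eta$ with $\eta\downarrow0$ now shows that $W+\chi g$ equals \eqref{dir} at real points. In particular $|W|\lesssim1$ there. By the same argument a solution to $(\LL-\Lambda)W=0$ with $\Lambda\ge\lambda$, $W|_{r=0}=0$ and $W,\partial_rW\in\cP$ vanishes at real points, and hence everywhere.

\smallskip
2.\ \emph{Energy estimate.} By Lemma 2 we can fix $m_0\ge1$ such that $\operatorname{div}(d^{m_0}F)\ge(\Pi-O(1))d^{m_0}$. Put
\[
\|W\|^2=\eps^{1-N}\int_\cM|W|^2d^{m_0},
\]
where the integral is with respect to Lebesgue measure. Then $\|1\|\lesssim1$, because $d$ decays exponentially in $r+|\re y|$.

Let $W$ be a vector of functions that vanish at $r=0$ and lie in $\cP$ together with two $r$-derivatives. Suppose that $\LL W=G_0+\sum_{j\ge1}Z_jG_j$, where all terms and all $G_j$ lie in $\cP$, and
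\[
|G_0|\lesssim|W|+|\nabla_0W|+f_0,\qquad|G_j|\lesssim|W|+f_0\quad(j\ge1).
\]
We claim that for some constant $M$
\begin{equation}\label{energy}
\|\nabla_0W\|+\|\Pi^{1/2}W\|\lesssim\|f_0\|+\|W1_{\{\Pi\le M\}}\|.
\end{equation}
Take $w=d^{m_0}\min(1,d/\eta)^m$, with $m$ so large that integration by parts gives no boundary terms. For all small $\eta$, Lemma 2 gives $\operatorname{div}(wF)\ge(\Pi-O(1))w$ and $|\nabla_0\log w|\lesssim\Pi^{1/4}$. The constants here do not depend on $m$, because $\Pi$ is as large as we please on $\{d<\eta\}$. The drift contributes
\[
-\re\int FW\cdot\bar W\,w=\tfrac12\int|W|^2\operatorname{div}(wF).
\]
For complex vectors $p$ we have $\re(\mathsf Ap\cdot\mathsf A\bar p)=|(\re\mathsf A)p|^2-|(\im\mathsf A)p|^2\gtrsim|p|^2$. Multiplying the equation by $-\bar Ww$ and using \eqref{ell} and \eqref{drift}, we therefore get
\[
\int\big(|\nabla_0W|^2+\Pi|W|^2\big)w\lesssim\int\Big[\Pi^{1/4}|W|\big(|\nabla_0W|+|W|+f_0\big)+f_0|\nabla_0W|\Big]w.
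\]
After Young's inequality the right-hand side is replaced by $\int(f_0^2+\Pi^{1/2}|W|^2)w$. The second term is absorbed on $\{\Pi>M\}$ for large $M$. Letting $\eta\downarrow0$ proves \eqref{energy}.

\smallskip
3.\ \emph{Existence.} Let $\cV$ be the space of all functions, holomorphic or not, with $\|W\|+\|\nabla_0W\|<\infty$ and $W|_{r=0}=0$. We realise its dual $\cV^*$ as a space of distributions through the scalar product of $\|\cdot\|$. Let $\cV_{\rm hol}$ and $\cV^*_{\rm hol}$ be the closed subspaces annihilated by $\bar\partial_y$.

By the proof of Lemma 2 the forward flow of $F$ stays in $\cM$. Let $\Xi_s$ denote composition with this flow at time $s$. Our choice of $m_0$ gives $\|\Xi_s\|\le e^{O(s)}$. The $r$-component of $F$ does not depend on $y$, so $\Xi_s$ preserves holomorphy. For a large constant $\Lambda$ and $0<s<1$ consider
\[
\mathcal A_s=\Lambda-\tfrac12\sum_{j\ge1}Z_j^2-a_0\partial_r-\frac{\Xi_s-1}s,\qquad\mathcal A'=\Lambda-\nabla_0\cdot\nabla_0.
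\]
These operators are bounded from $\cV$ to $\cV^*$. By the computation in Part 2 they are coercive, uniformly in $s$. Both map $\cV_{\rm hol}$ into $\cV^*_{\rm hol}$. The inverse of $\mathcal A'$ is odd reflection in $r$ followed by convolution along the real directions $\nabla_0$. It commutes with $\bar\partial_y$, so $\mathcal A'$ maps $\cV_{\rm hol}$ onto $\cV_{\rm hol}^*$. The method of continuity, along the segment from $\mathcal A'$ to $\mathcal A_s$, shows that $\mathcal A_s$ does so too.

Let $\mathcal H$ be the space of holomorphic functions of finite norm, and let $f_1\in\mathcal H$. A weak limit of $\mathcal A_s^{-1}f_1$ as $s\downarrow0$ is a solution $W\in\cV_{\rm hol}$ to $(\Lambda-\LL)W=f_1$ with $\|W\|\lesssim\|f_1\|$. It is unique by Part 1. The resulting operator $(\Lambda-\LL)^{-1}$ on $\mathcal H$ is compact. Indeed, \eqref{energy} makes $W$ uniformly small in norm outside large compact sets and bounds $\partial_rW$, while Cauchy's estimates bound the $y$-derivatives on compact sets. By Part 1 the operator $1-(\Lambda-\lambda)(\Lambda-\LL)^{-1}$ is injective. The Fredholm alternative therefore yields a solution $W\in\cV_{\rm hol}$ to \eqref{W}.

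\smallskip
4.\ \emph{Estimate of order zero.} For every $M$ and $\eta>0$ there is $c_\eta$ such that
\begin{equation}\label{small}
\|W1_{\{\Pi\le M\}}\|\le\eta\|W\|+c_\eta\sup\{|W(r,y)|\mid r\ge0,\ y\text{ real}\}.
\end{equation}
To see this, fix $r$ and cover the section of $\{\Pi\le M\}$ by $O(\eps^{1-N})$ cells, in each of which $\re y$ ranges over a cube of side $\eps$ and $\omega\le(1-1/M)\eps$. Enlarge each cell by doubling the cube and allowing $\omega<(1-1/(2M))\eps$. After division of $y$ by $\eps$ the cells have a fixed shape. By Montel's theorem and the identity theorem, the supremum of a holomorphic function on a cell is at most an arbitrarily small multiple of its $L^2$ norm on the enlarged cell, plus a constant times its supremum over real points. Squaring, summing and integrating in $r$ gives \eqref{small}. Since $|f|\lesssim\delta^{-2}$, we find from \eqref{energy} and \eqref{small} that
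\begin{equation}\label{zero}
\|W\|+\|\nabla_0W\|\lesssim\delta^{-2}.
\end{equation}

5.\ \emph{Higher orders.} Let $\cF^j$ be the class of smooth holomorphic functions $a$ that are constant for $r\ge1$ and satisfy $|\partial_r^p\partial_\psi^\alpha a|\lesssim\delta^{-j-|\alpha|}$ for all $p$ and $\alpha$. The field $K$ preserves $\cF^j$, while the fields $\partial_i$ and $Z_l$ map it into $\cF^{j+1}$. By \eqref{adm} we have $\chi\,\partial_i\rho\in\cF^0$. The fields
\[
Y_i=\partial_i-\chi\,(\partial_i\rho)K
\]
are tangent to $\{r=0\}$. For $l\ge1$ we have $[\partial_i,Z_l]=\mu_{il}\partial_i$ and $[K,Z_l]=0$. Also $[\partial_i,Z_0]=\nu_i\partial_i$ and $[K,Z_0]=-\lambda\sum_jk_j\partial_j$. Hence
\begin{equation}\label{comm}
[Y_i,Z_l]\in\mu_{il}Y_i+\cF^1K\quad(l\ge1),\qquad[Y_i,Z_0]\in\sum_j\cF^0Y_j+\cF^1K.
\end{equation}
Write $Y^\alpha$ for a word of length $|\alpha|$ in the $Y_i$. Let $\mathcal E_\ell$ consist of finite sums of operators
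\[
P\,a\,P'\,Y^\alpha,\qquad P,P'\in\{1,Z_1,\ldots,Z_n\},\quad|\alpha|\le\ell,\quad a\in\cF^{\ell-|\alpha|},
\]
where $P=1$ or $P'=1$ if $|\alpha|=\ell$. From \eqref{comm} and the identity $aK=Ka-(Ka)$ we get $[Y_i,\LL]\in\mathcal E_1$. Commuting $Y_i$ successively past $P$, $a$ and $P'$ gives in the same way $Y_i\mathcal E_\ell\subset\mathcal E_{\ell+1}$. By induction $[Y^\alpha,\LL]\in\mathcal E_{|\alpha|}$.

Put $E_\ell=\sum_{|\alpha|=\ell}(\|Y^\alpha W\|+\|\nabla_0Y^\alpha W\|)$. We have $|Y^\alpha f|\lesssim\delta^{-2-|\alpha|}$, so \eqref{energy} applied to the vector $(Y^\alpha W)_{|\alpha|=\ell}$ gives
\[
E_\ell\lesssim\delta^{-2-\ell}+\sum_{j<\ell}\delta^{j-\ell}E_j+\sum_{|\alpha|=\ell}\|1_{\{\Pi\le M_\ell\}}Y^\alpha W\|.
\]
On a set $\{\Pi\le M\}$ each $y$-derivative costs a factor $O(1/\eps)$ by Cauchy's estimates, at the price of enlarging $M$. Solving \eqref{W} for $\partial_r^2W$ shows that the same holds for each $r$-derivative. Since $\delta\le\eps$, the last sum is $O(\delta^{-2-\ell})$ by \eqref{zero}. Thus $E_\ell\lesssim\delta^{-2-\ell}$.

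For $r\le\frac12$ the $\psi$-derivatives are combinations of the $Y_i$ with coefficients $O_\delta(1)$. In the variables $(r,\psi)$ the second-order coefficients of $\LL$ are $O_\delta(1)$ and the first-order ones are $O_\delta(\delta^{-1})$. Using \eqref{W} again for the $r$-derivatives, we conclude that
\begin{equation}\label{sob}
\|1_{\{r\le1/2\}}\,\partial_r^p\partial_\psi^\alpha W\|\lesssim\delta^{-2-p-|\alpha|}.
\end{equation}

6.\ \emph{Pointwise bounds.} Apply the mean value inequality in $y$ and the Sobolev inequality in $r$ to \eqref{sob}. For $r\le\frac12$ this gives
\[
|\partial_r^p\partial^\alpha_\psi W|\lesssim(\eps d)^{-m_1}\delta^{-3-p-|\alpha|},
\]
with an integer $m_1$ that does not depend on $p$ or $\alpha$. By \eqref{inward} we have $d(r,\psi^s)\gtrsim s^{N+1}$. Expand $s\mapsto\partial_r^p\partial_\psi^\alpha W(r,\psi^s)$ about $s=1$ by Taylor's formula of order $J=(N+1)m_1+1$, and evaluate at $s=0$. The factor $s^{J-1}$ in the integral remainder cancels $d^{-m_1}$. This proves the proposition with $q_0=3+m_1+J$. \qed

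\section{Newton's method for smooth fit}

This section introduces a map that corrects a trial surface according to its failure of smooth fit, and uses it to prove that $h_*$ is $C^\infty$.

\medskip
1.\ For admissible $h$ let $V_h$ be the function \eqref{dir} with $\iota=1$ and $g=0$, and put $\cN(h)=KV_h|_{r=0}$. Put also $\mathcal D_hg=KU|_{r=0}$, where $U$ is \eqref{dir} with $\iota=0$. With $q=q_0+1$, Proposition 3 says that $\cN(h)=O_\delta(\delta^{-q})$ and that $\mathcal D_h$ maps $O_\delta(e)$ to $O_\delta(e\delta^{-q})$. Near $r=0$ we have $V_h=\rho\,\cN(h)+\frac12\rho^2K^2V_h|_{r=0}+O(\rho^3)$. Inserting this in $(\LL-\lambda)V_h=-L$ gives $K^2V_h|_{r=0}=-Q_h+\mathcal B_h\cN(h)$, where
\begin{equation}
Q_h=\frac{2L}{\sum_{j\ge1}(Z_j\rho)^2}\bigg|_{r=0},\qquad\mathcal B_hg=-\frac{2\big(\sum_{j\ge1}Z_j\rho\,Z_jg+g\,\LL\rho\big)}{\sum_{j\ge1}(Z_j\rho)^2}\bigg|_{r=0}.
\end{equation}
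By Proposition 1 and \eqref{adm} both $Q_h$ and $1/Q_h$ are $O_\delta(1)$, and $\mathcal B_h$ maps $O_\delta(e)$ to $O_\delta(e/\delta)$. The Newton map is
\begin{equation}
G(h)=h+\cN(h)/Q_h.
\end{equation}
The function $G(h)$ is holomorphic and real on $S$. Being determined by its values on $S$, it does not depend on the choice of $\eps$.

\medskip
\textbf{Proposition 4.} \emph{Let $h_0$ and $h_1$ be admissible on $S_\eps$ at scale $\delta$, with $h_1-h_0=O_\delta(e)$. Then $\cN(h_1)-\cN(h_0)=O_\delta(e\delta^{-2q})$. If also $\cN(h_0)=O_\delta(e)$, then $G(h_1)-G(h_0)=O_\delta(e^2\delta^{-3q})$.}

\medskip
\textbf{Proof.} Put $\dot h=h_1-h_0$, $h_t=h_0+t\dot h$ and $\cN_t=\cN(h_t)$. We first prove Hadamard's formula on $S$, namely
\begin{equation}\label{had}
\frac d{dt}\cN_t=\dot h\,K^2V_{h_t}|_{r=0}-\mathcal D_{h_t}(\dot h\cN_t)=-Q_{h_t}\dot h+\dot h\,\mathcal B_{h_t}\cN_t-\mathcal D_{h_t}(\dot h\cN_t).
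\end{equation}
For this purpose $\delta$ is fixed, so that all $K$-derivatives of $V_{h_t}$ near the boundary are bounded uniformly in $t$. The bounded function $E=V_{h_{t+s}}-V_{h_t}$ solves $\LL E=\lambda E$ in $C_{h_t}\cap C_{h_{t+s}}$. It is $O(s)$ on the boundary of that set, and hence throughout it. The Landau--Kolmogorov inequality along the flow of $K$ gives $KE=O(|s|^{1/2})$ and $K^2E=o(1)$ near the boundary. So $E=-s\dot h\cN_t+O(|s|^{3/2})$ on the boundary. Let $U$ be \eqref{dir} for $h_t$ with $\iota=0$ and $g=\dot h\cN_t$. Then $E+sU=O(|s|^{3/2})$ throughout. The same inequality with four derivatives gives $K(E+sU)=O(|s|^{9/8})$, and \eqref{had} follows. It implies
\begin{equation}\label{dG}
\frac d{dt}G(h_t)=\frac{\dot h\,\mathcal B_{h_t}\cN_t-\mathcal D_{h_t}(\dot h\cN_t)}{Q_{h_t}}-\frac{\cN_t}{Q_{h_t}^2}\,\frac d{dt}Q_{h_t}.
\end{equation}
Here $\frac d{dt}Q_{h_t}$ is linear in $(\dot h,\nabla\dot h)$ with coefficients $O_\delta(1)$. All terms in \eqref{had} and \eqref{dG} are holomorphic on $S_\eps$ and bounded uniformly in $t$. So the integrated identities hold on $S_\eps$. The first claim follows from \eqref{had}. Under the additional hypothesis it gives $\cN_t=O_\delta(e\delta^{-2q})$, and the second claim follows from \eqref{dG}. \qed

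2.\ Suppose that $h_*$ belongs to the H\"older class $C^\beta(\bar S)$, with $\beta>1$ not an integer. Extend it to a compactly supported $C^\beta$ function on the hyperplane containing $S$. Cut off its Fourier transform smoothly and symmetrically at frequency $1/\delta$, and subtract the supremum of the absolute error so made. This gives an entire function $h^\delta$ with
\begin{equation}\label{approx}
0\le h_*-h^\delta\lesssim\delta^\beta\ \text{ on }S,\qquad|h^\delta-h^{\delta'}|\lesssim\delta^\beta\ \text{ on }S_{\delta'}\quad(\delta'\le\delta).
\end{equation}
On any set $\{|\im\psi|\lesssim\delta\}$ the function $h^\delta$ and its gradient differ from $h_*(\re\psi)$ and $\nabla h_*(\re\psi)$ by $o(1)$, uniformly as $\delta\downarrow0$. By Cauchy's estimates $h^\delta$ is thus admissible on $S_{2\delta}$ at scale $\delta$ when $\delta$ is small. Once $h_*$ is known to be $C^\infty$ we use a $C^\infty$ extension, so that \eqref{approx} holds for every $\beta$.

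\medskip
\textbf{Proposition 5.} \emph{We have $h_*\in C^\infty(\bar S)$, and the restriction of $V$ to $\bar C$ is $C^\infty$ near $\partial C$. Moreover $\cN(h^\delta)=O_\delta(\delta^M)$ on $S_\delta$ for every $M$.}

\medskip
\textbf{Proof.} Assume that $h_*\in C^\beta(\bar S)$ as above, and let $h$ lie on the segment from $h^{2\delta}$ to $h^\delta$. Since $C_h\subset C$, we have $V_h-V=-\EE[e^{-\lambda\tau_h}V(\varPhi_{\tau_h})]$. Proposition 1 gives $|V|\lesssim\rho_*^2$, so
\begin{equation}\label{quad}
|V_h-V|\lesssim\delta^{2\beta}\quad\text{on }C_h.
\end{equation}
In particular $|V_h|\lesssim\delta^{2\beta}$ at real points with $0\le r\le\delta^\beta$. The Landau--Kolmogorov inequality on this interval, together with Proposition 3, gives
\begin{equation}\label{res}
|\cN(h)|\lesssim\delta^\beta+\delta^{\beta(J-1)}\delta^{-J-q_0}\lesssim\delta^\beta\quad\text{on }S
\end{equation}
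for large $J$. This is where $\beta>1$ is needed.

Let $\kappa>0$ be arbitrary and put $\dot h=h^\delta-h^{2\delta}$. By \eqref{interp} both $\cN(h)$ and $\dot h$ are $O_\delta(\delta^{\beta-\kappa})$ on $S$. The function \eqref{dir} with $\iota=0$ and $g=\dot h\cN(h)$ is $O(\delta^{2\beta})$ at real points by its definition, and is $O_\delta(\delta^{-2q})$ by Proposition 3. Interpolation in $r$ gives $|\mathcal D_h(\dot h\cN(h))|\lesssim\delta^{2\beta-1-\kappa}$ on $S$. Now \eqref{dG} and \eqref{interp} yield
\[
G(h^\delta)-G(h^{2\delta})=O_\delta(\delta^{2\beta-1-3\kappa})\quad\text{on }S.
\]
By \eqref{approx} and \eqref{res} we have $G(h^\delta)\to h_*$. Summing over dyadic $\delta$ shows that $h_*\in C^{\beta'}(\bar S)$ for all $\beta'<2\beta-1$. Starting from Proposition 1 and repeating this step, we get $h_*\in C^\infty(\bar S)$.

Thus \eqref{quad} and \eqref{res} hold for every $\beta$. On $[0,\frac12]\times S$ the functions $V_{h^\delta}((h^\delta(\psi)-r)\circ\psi)$ are $O_\delta(\delta^{-q_0})$, and they converge to $V((h_*(\psi)-r)\circ\psi)$ faster than any power of $\delta$. Interpolation and dyadic summation show that the limit has bounded derivatives of all orders.

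Finally, $\cN(h^\delta)$ is $O(\delta^{-q})$ on the tube $\{\omega<2\delta\}$ and $O(\delta^\beta)$ at its real points. The three lines theorem, applied to $s\mapsto\cN(h^\delta)(\re y+s\im y)$ for $0\le\im s\le2$, bounds it by $O(\delta^{(\beta-q)/2})$ on $\{\omega<\delta\}$. Since $\beta$ is arbitrary, \eqref{interp} gives the last claim. \qed

\section{Analyticity of the optimal stopping boundary}

The approximations $h^\delta$ are controlled only on domains that shrink with $\delta$. We now replace them by approximations that converge on a fixed domain.

\medskip
\textbf{Theorem 6 (Analyticity).} \emph{Under \eqref{half} there is $\eps>0$ such that $h_*$ extends to a bounded holomorphic function on $S_\eps$. In particular $\partial C\cap(0,\infty)^N$ is a real analytic hypersurface.}

\medskip
\textbf{Proof.} Put $M=3q+2$, $\delta_0=\eps$ and $\delta_{j+1}=\delta_j^6$. We construct functions $h_j$, real on $S$, with $h_0=h^\eps$ and the following properties.
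\begin{itemize}
\item[(a)] $h_j$ is holomorphic on the $\delta_j$-neighbourhood of $S_\eps$ in the complex hyperplane $\{\sum_i\psi_i=1\}$, and there $|h_j-h_0|+|\nabla(h_j-h_0)|\le\sum_{l<j}\delta_l$.
\item[(b)] $|\cN(h_j)|\le\delta_j^M$ on $S_\eps$.
\item[(c)] $|h_j-h^{\delta_j}|\le\delta_j^M$ on $S_{\delta_j}$.
\end{itemize}
For $j=0$ and small $\eps$ they hold by Proposition 5. Assume them for some $j$ and write $\delta=\delta_j$. By (a) and Cauchy's estimates, $h_j$ is admissible on $S_\eps$ at scale $\delta$, with constants independent of $j$ and $\eps$. For small $\eps$ the second bound in \eqref{adm} even holds with $\eps_0/2$. All constants below are therefore independent of $j$ and $\eps$.

\smallskip
1.\ \emph{Newton steps.} Put $g_0=h_j$ and $g_{m+1}=G(g_m)$. We claim that for $0\le m\le6M$
\begin{align}
&g_m-h_j=O_\delta(\delta^{M-1})\quad\text{and}\quad\cN(g_m)=O_\delta(\delta^{M-1+m})\quad\text{on }S_\eps,\label{n1}\\
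&g_m-h^\delta=O_\delta(\delta^{M-1+m})\quad\text{on }S_\delta.\label{n2}
\end{align}
For $m=0$ this follows from (b), (c) and \eqref{interp}. Suppose that it holds for $m$ and put $e=\delta^{M-1+m}$, so that $e^2\delta^{-3q}\le\delta e$. Then $g_{m+1}-g_m=O_\delta(e)$, and $g_{m+1}$ is admissible if $\eps$ is small. Proposition 4 gives
\[
\cN(g_{m+1})=Q_{g_{m+1}}\big(G(g_{m+1})-G(g_m)\big)=O_\delta(\delta e)\quad\text{on }S_\eps.
\]
On $S_\delta$ we apply Proposition 4 to the pair $h^\delta,g_m$. By Proposition 5 this gives
\[
g_{m+1}-h^\delta=G(g_m)-G(h^\delta)+\cN(h^\delta)/Q_{h^\delta}=O_\delta(\delta e).
\]
The claim follows.

\smallskip
2.\ \emph{Smoothing.} Put $f=g_{6M}-h_j$ and $J=6M+2q+1$. With $\psi^s$ as in \eqref{inward}, define
\begin{equation}
h_{j+1}(\psi)=h_j(\psi)+\sum_{l=1}^J(-1)^{l-1}\binom Jl f\big(\psi^{l\delta^2}\big).
\end{equation}
Suppose that $\psi$ is within $\delta^6$ of $S_\eps$ and $\delta^2\le s\le1$. By \eqref{inward} the coordinates of $\psi^s$ have positive real parts, and
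\[
\omega(\psi^s)\le\big(1-\tfrac{\delta^2}{2N}\big)\eps+O(\delta^4)<\eps,
\]
because $\delta\le\eps$. So $h_{j+1}$ is holomorphic on the $\delta_{j+1}$-neighbourhood of $S_\eps$. There $h_{j+1}-h_j$ and its gradient are $O(\delta^{M-2})$ by \eqref{n1}. This gives (a) for $j+1$ when $\eps$ is small.

Up to sign, $h_{j+1}-g_{6M}$ is the $J$-th difference of $s\mapsto f(\psi^s)$ with step $\delta^2$. It is therefore $O_\delta(\delta^{2J}\delta^{-J})=O_\delta(\delta^J)$ on $S_\eps$. By Proposition 4 and \eqref{n1} we get $|\cN(h_{j+1})|\lesssim\delta^{6M+1}$ on $S_\eps$. By \eqref{n2} and \eqref{approx} we get $|h_{j+1}-h^{\delta_{j+1}}|\lesssim\delta^{6M+1}$ on $S_{\delta_{j+1}}$. Since $\delta^{6M+1}\le\eps\,\delta_{j+1}^M$, properties (b) and (c) hold for $j+1$ when $\eps$ is small.

\smallskip
3.\ \emph{Convergence.} We have imposed finitely many smallness conditions on $\eps$, none of which depends on $j$. Fix such an $\eps$. The bound $|h_{j+1}-h_j|\le\delta_j$ shows that $h_j$ converges uniformly on $S_\eps$ to a bounded holomorphic function. By (c) and \eqref{approx} the limit equals $h_*$ on $S$. \qed

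\textbf{Remark 7.} If the $\mu_i$ are linearly dependent, as they are when $N>n$, then $\LL-\lambda$ is not analytic hypoelliptic. Indeed, let $\sum_iw_i\mu_i=0$ with $w\ne0$, and put $\ell=\sum_iw_i\log\varphi_i$. Then $Z_j\ell=0$ for $j\ge1$, while $Z_0\ell$ is not identically zero. Changing the sign of $w$ if needed, take a small ball on which $Z_0\ell>0$. Let $\ell_0$ be the value of $\ell$ at its centre and $\sigma$ the exit time. The function $\EE[e^{-\lambda\sigma};\,\ell(\varPhi_\sigma)<\ell_0]$ solves $\LL U=\lambda U$ in the ball. It is zero where $\ell\ge\ell_0$ and positive where $\ell<\ell_0$, so it is not analytic.

\section{Curvature of the optimal stopping boundary}

In this section we show that $\partial C$ is curved in every tangent direction. We then state what has been obtained for the initial problem.

\medskip
\textbf{Proposition 8.} \emph{If $\varphi^0\in\partial C$ and $\xi^0\ne0$ satisfy $\xi^0\cdot\nabla\rho_*(\varphi^0)=0$, then $\nabla^2\rho_*(\varphi^0)[\xi^0,\xi^0]<0$.}

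\medskip
\textbf{Proof.} Put $\Theta(\varphi,\xi)=-\nabla^2V(\varphi)[\xi,\xi]\ge0$ and $\xi_t=(A_t^i\xi_i)_i$. The process $(\varPhi_t,\xi_t)$ has generator $\hat\LL=\hat Z_0+\frac12\sum_{j\ge1}\hat Z_j^2$, where $\hat Z_0=Z_0+\sum_i\nu_i\xi_i\partial_{\xi_i}$ and $\hat Z_j=Z_j+\sum_i\mu_{ij}\xi_i\partial_{\xi_i}$. These fields commute with $\sum_i\xi_i\partial_i$, and $L$ is affine. Hence $\hat\LL\Theta=\lambda\Theta$ over $C$.

\smallskip
1.\ We show that $\Theta(\varphi,\xi)>0$ for $\varphi\in C$ near $\partial C$ and $\xi\ne0$. Otherwise the non-negative local martingale $e^{-\lambda t}\Theta(\varPhi_t,\xi_t)$ starts at zero and so vanishes up to $\tau_D$. Let $\mathcal I$ be the space of smooth functions on $(C\cap(0,\infty)^N)\times\R^N$ that vanish at $(\varPhi_t,\xi_t)$ for all $0<t<\tau_D$ almost surely. By concavity $\sum_i\xi_i\partial_i\partial_jV\in\mathcal I$ for every $j$.

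It\^o's formula shows that $\mathcal I$ is invariant under $\hat Z_1,\ldots,\hat Z_n$ and $\hat\LL$. Hence it is invariant under $\hat Z_0$ and all brackets of these fields. The brackets \eqref{bracket} are unchanged when $Z$ and $Z_0$ are replaced by $\hat Z$ and $\hat Z_0$. So $\mathcal I$ is invariant under every $\partial_i$, and therefore under $\hat Z-Z=\sum_im_i\xi_i\partial_{\xi_i}$. Thus $\sum_im_i^p\xi_i\partial_i\partial_jV\in\mathcal I$ for all $p$, and Vandermonde's determinant gives $\xi_i\partial_i^2V\in\mathcal I$. For an index $i$ with $\xi_i\ne0$ we get $\partial_i^2V(\varPhi_t)=0$ for $0<t<\tau_D$.

On the other hand, by Propositions 1 and 5 we can write $V=-\frac12Q\rho_*^2$ on $\bar C$ near $\partial C$, with $Q$ smooth. By \eqref{linear} we have $Q>0$ on $\partial C$. So $\partial_i^2V(\varPhi_t)\to-Q(\partial_i\rho_*)^2<0$ as $t\uparrow\tau_D<\infty$, which is a contradiction.

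\smallskip
2.\ We now use Hopf's barrier. Put $\ell=-\rho_*(\varphi)-|\varphi-\varphi^0|^2-|\xi-\xi^0|^2$ and $\phi=e^{M\ell}-1$. Since $\hat Z_1\ell=-1$ at $(\varphi^0,\xi^0)$, we have $(\hat\LL-\lambda)\phi\ge0$ in a ball of small radius $s$ about that point when $M$ is large. Over $\partial C$ we have $\phi\le0$. On the part of the sphere where $\phi\ge0$ we have $\rho_*\le-s^2$, so $\Theta$ has a positive minimum there by Part 1. Optional sampling gives $\Theta\ge\eta\phi$ in the part of the ball over $C$, for some $\eta>0$. At the point $((-r)\circ\varphi^0,\xi^0)$ we have $\phi=Mr+O(r^2)$. Differentiating $V=-\frac12Q\rho_*^2$ twice gives at the same point
\[
\Theta=-r\,Q(\varphi^0)\,\nabla^2\rho_*(\varphi^0)[\xi^0,\xi^0]+O(r^2).
\]
Letting $r\downarrow0$ completes the proof. \qed

\textbf{Corollary 9.} \emph{Assume \eqref{half}. An optimal stopping time in \eqref{risk} is
\begin{equation}
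\tau_*=\inf\{t\ge0\mid\varPhi^N_t\ge b(\varPhi^1_t,\ldots,\varPhi_t^{N-1})\},
\end{equation}
where $\varPhi$ is given by \eqref{flow} with all $\varphi_i=\pi/(1-\pi)$, and $b\ge0$ has the following properties.
\begin{itemize}
\item[\rm(i)] It is real analytic on $\{b>0\}\cap(0,\infty)^{N-1}$.
\item[\rm(ii)] Its restriction to the closure of $\{b>0\}$ is $C^\infty$, with strictly negative first partial derivatives and a uniformly positive definite Hessian matrix.
\end{itemize}
The value function \eqref{value} is $C^{1,1}$, and it is not $C^2$ at any point of $\partial C$. In particular {\rm(i)} and {\rm(ii)} hold for the unique solution to the Fredholm equation in Theorem 10 and Corollary 13 of {\rm\cite{EMP}}, for any number of drifting coordinates.}

\medskip
\textbf{Proof.} Let $b(\varphi_1,\ldots,\varphi_{N-1})=\inf\{\varphi_N\ge0\mid\varphi\in D\}$, so that $\tau_*=\tau_D$. On the closure of $\{b>0\}$ we have $\rho_*(\cdot,b)=0$, and all $\partial_i\rho_*$ are positive there by Proposition 1. The implicit function theorem, Theorem 6 and Proposition 5 give analyticity, smoothness and $\partial_ib<0$. Differentiating twice gives $\partial_N\rho_*\,\nabla^2b[\xi',\xi']=-\nabla^2\rho_*[\xi,\xi]$ for $\xi=(\xi',\xi'\cdot\nabla b)$. So (ii) follows from Proposition 8 and compactness. The claims on $V$ follow from Proposition 1 and \eqref{linear}. \qed

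Thus the whole optimal stopping surface is determined by the Taylor series of $b$ at any one interior point, and it contains no line segment.

\section{General case}

It is natural to ask whether Theorem 6 holds for all distinct non-zero drift vectors. We show that it already fails for a two-sided drift in one dimension. The noise is then tangent to $\partial C$ at one point, where the problem resembles the extinction of a phase in the Stefan problem (cf.\ \cite{HV}). We do not classify all the families of drifts that violate \eqref{half}.

\medskip
\textbf{Proposition 10.} \emph{Let $n=1$, $N=2$, $\mu_1=-\mu_2=1$, $p_1=p_2=\frac12$ and $\lambda+c<\frac25$. Then for no $\alpha\in(0,1)$ is $\partial C$ of class $C^{2,\alpha}$ near its point on the diagonal.}

\medskip
\textbf{Proof.} In the coordinates $\varphi=(e^{y+x},e^{y-x})$ we have $L=e^y\cosh x-\lambda/c$ and
\[
\LL=\tfrac12\partial_x^2-\lambda e^{-y}\sinh x\,\partial_x+\big(\lambda e^{-y}\cosh x+\lambda-\tfrac12\big)\partial_y.
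\]
Moreover $C=\{y<g(x)\}$ for an even function $g$. Put $y_0=g(0)$ and $L_0=L(0,y_0)\ge0$. The drift of $y$ at $(0,y_0)$ is $-\gamma$, where $\gamma=\frac12-\lambda-\lambda e^{-y_0}\ge\frac12-\lambda-c>\frac1{10}$. If the claim is false, then
\[
g(x)=y_0-\kappa x^2+O(|x|^{2+\alpha})
\]
for some $\kappa\in\R$. We shall exclude every $\kappa$. Recall that \eqref{Z2} holds without \eqref{half}.

\smallskip
1.\ We first show that $L_0>0$. Suppose that $L_0=0$. Start at $(0,y_0)$ and stop at $\sigma_s\wedge Ms^2$, where $\sigma_s$ is the exit time of $X$ from $(-s,s)$. By Brownian scaling the cost in \eqref{value}, divided by $s^4$, tends as $s\downarrow0$ to
\[
e^{y_0}\,\EE\int_0^{\sigma_1\wedge M}\big(\tfrac12X_t^2-\gamma t\big)\,dt.
\]
We have $\EE\int_0^{\sigma_1}X_t^2dt=\frac16$ and $\EE\sigma_1^2=\frac53$. So this expression tends to $e^{y_0}(\frac1{12}-\frac56\gamma)<0$ as $M\to\infty$, which contradicts $V(0,y_0)=0$.

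\smallskip
2.\ Suppose that $\kappa>0$. By \eqref{Z2} we have $(\LL-\lambda)V=-L1_C$ in the sense of distributions. For $t>0$ put $v_s(x,t)=-s^{-2}V(sx,y_0-\gamma s^2t)$. Since $V$ is Lipschitz and $V(x,y_0)=0$ for small $x$, a subsequence converges weakly as $s\downarrow0$ to a function $v$ with $0\le v\lesssim t$. It is supported in $\{\kappa x^2\le\gamma t\}$ and satisfies
\[
v_t+\tfrac12v_{xx}=L_0\,1_{\{\kappa x^2<\gamma t\}}.
\]
Let $p(t,x)$ be the centred normal density with variance $t$. The function $I(t)=\int v\,p_{xx}\,dx$ is bounded. But $I'(t)=2L_0\,p_x(t,\sqrt{\gamma t/\kappa})$ is a non-zero multiple of $1/t$, which is a contradiction.

\smallskip
3.\ Suppose that $\kappa\le0$. By \eqref{Z2} the function $W=V_x$ is bounded and continuous. It vanishes on $D$, and by symmetry on $\{x=0\}$. Put $\mathcal K=\LL-\lambda-\lambda e^{-y}\cosh x$. Differentiating \eqref{vi} and using $V_y\ge0$, we get
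\[
\mathcal KW=-(e^y+\lambda e^{-y}V_y)\sinh x\le-e^y\sinh x\quad\text{in }C\cap\{x>0\}.
\]
By It\^o's formula $W\ge0$ for $x\ge0$. Write $t=y_0-y$ and fix $\beta$ with $1/(2+\alpha)<\beta<\frac12$. For small $t_0$ the region $\mathcal R=\{0<t<t_0,\ 0<x<t^\beta\}$ lies in $C$, and the drift of $t$ is at least $\gamma/2$ there. Choose $m>3$ with $(m-3)/2\ge\beta(m-1)$ and put
\[
\phi=x(t_0-t)-t_0\,x^mt^{-\beta(m-1)}.
\]
In $\mathcal R$ we have $\mathcal K(x(t_0-t))=O(x)$ and
\[
\mathcal K\big(-x^mt^{-\beta(m-1)}\big)\ge\tfrac{m-1}2\,x^{m-2}t^{-\beta(m-1)}\big(\beta\gamma x^2/t-m\big).
\]
The right-hand side is negative only where $x^2\lesssim t$, and there it is $O(x)$ by the choice of $m$. Hence $\mathcal K(W-\eta\phi)\le0$ in $\mathcal R$ for small $\eta>0$. Also $\phi\le0\le W$ on the boundary of $\mathcal R$. So $W\ge\eta\phi$ in $\mathcal R$, and
\[
-V(0,y_0-t)\ge\int_0^{t^\beta}W(x,y_0-t)\,dx\ge\eta\,t^{2\beta}\Big(\frac{t_0-t}2-\frac{t_0}{m+1}\Big).
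\]
Since $2\beta<1$, this contradicts the Lipschitz continuity of $V$ as $t\downarrow0$. \qed

\end{document}
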